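\documentclass[10pt,a4paper]{article}
\usepackage[hscale=0.7,vscale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[square]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\AS}{\mathit{AS}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\la}{\leftarrow}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pin}{\mathit{in}}
\newcommand{\pout}{\mathit{out}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Dual-normal Logic Programs -- Translations of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disjunctive logic program is dual-normal if none of its proper rules
has two positive body atoms. Fichte, Truszczy\'nski and Woltran
translated dual-normal programs with $n$ atoms and size $m$ into normal
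programs of size $O(nm)$ and into propositional formulas of size
$O(nm\log n)$, and they asked for more concise translations. We remove
the factor $n$ from both bounds. Dual-normal and normal programs can be
translated into each other with linear size, which is optimal, and
dual-normal programs can be translated into \textsc{Sat} with size
$O(m\log n)$. If answer sets must correspond one-to-one, normal
programs of size $O(m\log n)$ suffice. The results extend to a class
that contains all head-cycle free and all body-cycle free programs.
The main tool is a relaxation of the dominator tree of an acyclic
digraph that can be embedded in the digraph with constant congestion.
\end{abstract}

\section{Introduction}

Deciding whether a disjunctive logic program has an answer set is
$\Sigma_2^P$-complete \citep{EG95}. For several classes of programs the
problem lies in NP, so that answer sets can be computed by a
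\textsc{Sat} solver. How useful this is depends on the size of the
translation. Throughout, $n$ is the number of atoms of a program and
$m$ is its size.

Normal programs are well understood in this respect. They can be
translated into \textsc{Sat} with size $O(m\log n)$ \citep{J04}, and
into \textsc{Sat} modulo acyclicity with size $O(m)$ \citep{GJR14}.
More recent work refines the encoding of acyclicity by exploiting the
structure of the underlying graph (see, e.g., \citealp{RJ26}).

Much less is known for \emph{dual-normal} programs, whose proper rules
have arbitrary heads but at most one positive body atom.
\citet{FTW15} gave a translation of size $O(nm)$ that turns dual-normal
programs into normal ones and conversely, and a translation into
\textsc{Sat} of size $O(nm\log n)$. Both verify the minimality of a
model by trying to remove each atom in turn, and so both contain $n$
copies of the program. The authors named the existence of more concise
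translations as the key open question about the class.

There is an algorithmic reason to expect that the copies are
unnecessary. As we shall see, the minimality test asks whether a
directed hypergraph has just one terminal strongly connected component.
\citet{A14} computes these components in almost linear time. Combining
his algorithm with a generic simulation of random access machines
\citep{GS89} would give translations with polylogarithmic overhead,
although we have not found this consequence in the literature. A
translation of linear size cannot afford such a simulation, or even a
binary pointer for each atom.

\paragraph{Main Contributions}
We answer the question of \citet{FTW15} with the following bounds.
\begin{center}
\begin{tabular}{llll}
\hline
Translation & Earlier & Here & \\
\hline
dual-normal to \textsc{Sat} & $O(nm\log n)$ & $O(m\log n)$ & Theorem~\ref{thm:sat}\\
dual-normal to normal & $O(nm)$ & $O(m)$ & Theorem~\ref{thm:normal}\\
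normal to dual-normal, one-to-one & $O(m\log n)$ & $O(m)$ & Theorem~\ref{thm:dual}\\
dual-normal to normal, one-to-one & $O(nm)$ & $O(m\log n)$ & Theorem~\ref{thm:bij}\\
\hline
\end{tabular}
\end{center}
The earlier bound in the third row comes from the translation of
\citet{J04} into programs without positive body atoms. The other three
are from \citet{FTW15}. The linear bounds are optimal up to a constant
factor, and they imply that the two classes are equally expensive to
translate into \textsc{Sat}. We assume nothing about the length of
rules. Moreover, all four translations accept any program in which each
component of the positive dependency digraph is normal or dual-normal.

The main step is a new certificate of minimality. It is a tree inside a
fixed graph of linear size, and it can be verified by clauses and one
acyclicity test. Its existence rests on a result about dominators
(Lemma~\ref{lem:tree}).

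\section{Preliminaries}

A \emph{program} $P$ is a finite set of rules $r$ of the form
$H(r)\la B^+(r),\neg B^-(r)$, where the head $H(r)$, the positive body
$B^+(r)$ and the negative body $B^-(r)$ are finite sets of atoms. A
rule with an empty head is a \emph{constraint}, and other rules are
\emph{proper}. The program is \emph{normal} if $|H(r)|\le1$ for all
rules, and \emph{dual-normal} if $|B^+(r)|\le1$ for all proper rules.
We write $\at(P)$ for its set of atoms and assume $n=|\at(P)|\ge2$. Its
\emph{size} $m$ is the number of rules plus the number of atom
occurrences. The size of a CNF formula is defined in the same way.

A set $M$ of atoms is a \emph{model} of $P$ if it meets $H(r)$ whenever
the body of $r\in P$ is true in $M$, that is, whenever
$B^+(r)\subseteq M$ and $B^-(r)\cap M=\emptyset$. It is an \emph{answer
set} if it is an inclusion-minimal model of the reduct
$P^M=\{H(r)\la B^+(r)\mid r\in P,\ B^-(r)\cap M=\emptyset\}$. The set
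of answer sets is $\AS(P)$. A program (a formula) $Q$ \emph{encodes}
$P$ if $N\mapsto N\cap\at(P)$ maps the answer sets (the models) of $Q$
onto $\AS(P)$. The encoding is \emph{one-to-one} if this map is also
injective.

The \emph{positive dependency digraph} of $P$ has an arc from each head
atom of a rule to each positive body atom of that rule. We call its
strongly connected components the \emph{components} of $P$.

\begin{definition}
A component $C$ is \emph{normal} if no rule has two head atoms in $C$.
It is \emph{dual-normal} if no rule with a head atom in $C$ has two
positive body atoms in $C$. A program is \emph{hybrid} if each of its
components is normal or dual-normal.
\end{definition}

Normal and dual-normal programs are hybrid. So are head-cycle free
programs \citep{BD94} and body-cycle free programs \citep{FTW15}, that
is, those in which no component contains two atoms of one head,
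respectively of one positive body.

We express minimality in terms of hypergraphs. A \emph{hypergraph}
$\HH=(V,E)$ consists of a set $V$ of vertices and a set $E$ of
hyperarcs. Each hyperarc $e$ has a nonempty \emph{tail}
$T(e)\subseteq V$ and a \emph{head} $h(e)\in V\cup\{t\}$, where
$t\notin V$ is a fixed symbol. A \emph{trap} is a nonempty set
$X\subseteq V$ such that $T(e)\subseteq X$ implies $h(e)\in X$ for all
$e\in E$. In the language of \citet{A14}, $\HH$ is trap-free exactly if
$\{t\}$ is its only terminal strongly connected component.

\begin{definition}
A \emph{template} consists of a CNF formula $\varphi$ over a set $Z$ of
variables, a hypergraph $\HH=(V,E)$, and a variable $g_x\in Z$ for each
$x\in V\cup E$. In a model $\sigma$ of $\varphi$, we call $x$
\emph{active} if $g_x$ is true. We require that each active hyperarc
has an active tail vertex and that its head is active or $t$. The
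hypergraph $\HH_\sigma$ consists of the active vertices and hyperarcs,
with tails restricted to active vertices. A \emph{solution} is a model
$\sigma$ of $\varphi$ for which $\HH_\sigma$ is trap-free.
\end{definition}

The size of a template is the size of $\varphi$ plus
$|V|+\sum_{e\in E}|T(e)|$.

\begin{proposition}\label{prop:template}
For every hybrid program $P$ there is a template of size $O(m)$, with
$\at(P)\subseteq Z$ and $|V|\le2n$, such that restriction to $\at(P)$
is a bijection from its solutions to $\AS(P)$.
\end{proposition}
\begin{proof}
Let $M$ be a model of $P$ and $X\subseteq M$. A rule $r$
\emph{supports} $X$ if $B^+(r)\subseteq M\setminus X$,
$B^-(r)\cap M=\emptyset$ and $H(r)\cap M\subseteq X$. In that case
$H(r)\cap M\ne\emptyset$, because $M$ is a model. The set $M\setminus X$
is a model of $P^M$ exactly if no rule supports $X$. Hence $M$ is an
answer set exactly if all its nonempty subsets are supported.

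As is well known \citep{LRS97}, it suffices to test subsets of single
components. Indeed, given $X\ne\emptyset$, choose a component $C$
meeting $X$ from which no other component meeting $X$ is reachable. If
$r$ supports $X\cap C$, then $r$ has a head atom in $C$. Thus
$B^+(r)\cap X\subseteq C$, and $r$ supports $X$.

Call $r$ \emph{live in $C$} if its body is true in $M$ and
$\emptyset\ne H(r)\cap M\subseteq C$. Only such rules can support a
subset of $C\cap M$. We build one hypergraph for each component $C$.
The atoms of $C$ are vertices, active if they belong to $M$.

Suppose first that $C$ is dual-normal. Each rule $r$ with a head atom
in $C$ gives a hyperarc with tail $H(r)\cap C$, active if $r$ is live
in $C$. Its head is the atom in $B^+(r)\cap C$, or $t$ if there is
none. The traps of the active part are precisely the nonempty
unsupported subsets of $C\cap M$.

Otherwise $C$ is normal. We add a vertex $s_C$ that is always active,
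and the following hyperarcs, written with the tail on the left:
\begin{align*}
\{a\}&\to s_C &&\text{for $a\in C$, active if $a\in M$;}\\
\{s_C\}\cup C&\to t &&\text{always active;}\\
\{s_C\}\cup(B^+(r)\cap C)&\to a &&\text{for $H(r)\cap C=\{a\}$, active if $r$ is live in $C$.}
\end{align*}
By the first two lines, a trap has the form
$\{s_C\}\cup((C\cap M)\setminus X)$ with
$\emptyset\ne X\subseteq C\cap M$. By the third line, such a set is a
trap exactly if $X$ is unsupported.

Let $\HH$ be the union of these hypergraphs. They share only $t$, so
the active part of $\HH$ has a trap exactly if the active part of one
of them does. The formula $\varphi$ states that $M$ is a model of $P$
and defines the variables $g_x$ by a circuit, with one variable for
each gate. For a rule $r$ whose head meets $C_1,\dots,C_k$, the circuit
computes the value of the body, the $k$ disjunctions of the sets
$H(r)\cap C_i$, and the prefix and suffix disjunctions of these $k$
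values. Liveness in each $C_i$ then takes a constant number of gates.
The total size is $O(m)$, and $M$ determines all variables.
\end{proof}

This template and all translations below are explicit. They can be
written out in time linear in the stated size bounds.

\section{Certificates of Minimality}

We now develop a certificate for trap-freeness. The procedures in this
section serve only to show that certificates exist. The translations
will guess a certificate and verify it. In a rooted tree, each node
counts as its own ancestor and descendant. In a digraph, each node
reaches itself.

\subsection{Derivations and Dominators}

Let $D$ be an acyclic digraph in which a node $\rho$ reaches all nodes.
A node $w$ \emph{dominates} $u$ if every path from $\rho$ to $u$
contains $w$, and it does so \emph{strictly} if also $w\ne u$.
Domination is the ancestor relation of a tree rooted at $\rho$, the
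\emph{dominator tree} (see, e.g., \citealp{GT12}). We call the children
of $w$ in this tree its \emph{d-children}, and we write $\Delta(w)$ for
the set of nodes dominated by $w$. An arc from outside $\Delta(w)$ can
enter $\Delta(w)$ only at $w$. Since $D$ is acyclic, it follows that
every path from $w$ to a node of $\Delta(w)$ stays inside $\Delta(w)$.

\begin{definition}\label{def:der}
A \emph{derivation} of a hypergraph $(V,E)$ is an acyclic digraph whose
nodes are a new node $\rho$, all vertices, and some of the hyperarcs.
The node $\rho$ has no predecessor. The predecessors of a hyperarc $e$
are exactly the vertices in $T(e)$. A vertex $v$ has exactly one
predecessor, which is $\rho$ or a hyperarc with head $v$.
\end{definition}

The first lemma is obtained by a depth-first search, in the spirit of
the algorithm of \citet{A14}.

\begin{lemma}\label{lem:search}
A trap-free hypergraph $(V,E)$ has a derivation $D$ with at most
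$3|V|+1$ nodes and a numbering $\nu\colon V\cup\{t\}\to\{0,\dots,|V|\}$
with $\nu(t)=0$, such that every vertex $v$ dominates a hyperarc $e$ of
$D$ with $\nu(h(e))<\nu(v)$.
\end{lemma}
\begin{proof}
Initially $D$ consists of $\rho$, and only $t$ is numbered. While there
is an unnumbered vertex $v$, we add the arc $(\rho,v)$ and \emph{visit}
$v$. A visit gives $v$ the next number and then repeats the following
step. Let $W_v$ be the set of vertices that currently have a number at
least $\nu(v)$. Since $W_v$ is not a trap, we can pick a hyperarc $e$
with $T(e)\subseteq W_v$ and $h(e)\notin W_v$. We add $e$ and its
entering arcs to $D$, unless they are already present. If $h(e)$ is
numbered, then $\nu(h(e))<\nu(v)$ and the visit ends. Otherwise we add
the arc $(e,h(e))$, visit $h(e)$ recursively, and continue with the
next step.

Each node is inserted together with all its entering arcs, so $D$ is
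acyclic. Each step either starts or ends a visit, so at most $2|V|$
hyperarcs are picked. Every hyperarc picked during the visit of $v$,
including the nested visits, has its tail in the current set $W_v$.
Every vertex of $W_v\setminus\{v\}$ has such a hyperarc as its only
predecessor. By induction over time, $v$ dominates all these vertices
and hyperarcs, and in particular the hyperarc that ends its visit.
\end{proof}

To verify domination one does not need the dominator tree itself. Any
tree satisfying Condition~(1) below, the \emph{parent property} of
\citet{GT12}, certifies that ancestors dominate their descendants. The
difficulty is that a node may be far from its parent in $D$, so that
the two must be linked by a long path. We show that the tree can be
chosen so that these links have bounded overlap, while one prescribed
edge of the dominator tree is kept below each node.

\begin{lemma}\label{lem:tree}
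Let $D$ be an acyclic digraph in which $\rho$ reaches all nodes. For
each $w\ne\rho$, let at most one d-child of $w$ be \emph{preferred}.
Then there are a tree $S$ on the nodes of $D$, with root $\rho$ and
parent function $p$, and sets of nodes $K_w$ for $w\ne\rho$, such that
\begin{enumerate}
\item for every arc $(a,u)$ of $D$, $p(u)$ is an ancestor of $a$ in $S$;
\item if $u$ is the preferred d-child of $w$, then $p(u)=w$;
\item $K_w$ contains $w$ and its children in $S$, does not contain
$\rho$, and induces a weakly connected subgraph of $D$; and
\item each node $x$ belongs to $K_w$ for at most five nodes $w\ne x$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Disjoint paths.} For a node $w$, let $\Gamma_w$ be the following
digraph on $w$ and its d-children (a part of the derived graph used by
\citealp{GT12}). It has the arc $(w,u)$ if $D$ does. For distinct
d-children $u,u'$, it has the arc $(u,u')$ if $D$ has an arc from
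$\Delta(u)$ to $u'$.

Let $y\ne u$ be d-children of $w$. As $y$ does not dominate $u$, some
path in $D$ from $w$ to $u$ avoids $y$. This path stays in $\Delta(w)$
and avoids $\Delta(y)$, so it yields a path in $\Gamma_w$ from $w$ to
$u$ that avoids $y$. Menger's theorem now gives the following.
\begin{itemize}
\item[$(*)$] For any d-children $u,u'$ of $w$ there are paths in
$\Gamma_w$ from $w$ to $u$ and from $w$ to $u'$ that share only $w$
and, in case $u=u'$, their last node.
\end{itemize}
For $u\ne u'$, apply the theorem after adding a sink with predecessors
$u$ and $u'$. For $u=u'$, apply it directly, unless $(w,u)$ is an arc,
in which case we use that arc twice.

\smallskip
\emph{Construction.} A \emph{request at $x$} is a triple $(x,z,c)$ of
nodes with $z\in\Delta(x)$. It asks for a path from $x$ to $z$ inside
$K_c$, and it is \emph{open} if $z\ne x$. Requests are counted with
multiplicity. The d-children of $\rho$ get the parent $\rho$ and
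receive no requests. We process the nodes $w\ne\rho$ from the top of
the dominator tree downwards and maintain this invariant:
\begin{quote}
before a node is processed, there are at most five requests at it, and
at most four of them are open.
\end{quote}
The \emph{target} of an open request $(w,z,c)$ is the d-child $u$ of
$w$ with $z\in\Delta(u)$. Processing $w$ takes three steps.

\emph{Step 1.} Call a d-child of $w$ \emph{heavy} if it is the target
of at least three open requests at $w$. There is at most one. We
\emph{mark} the heavy and the preferred d-child, if they exist. For
each marked d-child $u$ we create one new request $(w,u,w)$.

\emph{Step 2.} We list the old open requests at $w$ so that equal
targets are consecutive, and we put them alternately into two groups.
Each group has at most two members, and these have the same target only
if that target is heavy. The new requests form a third group, whose
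targets are distinct. For each group we choose paths in $\Gamma_w$ to
its targets according to $(*)$. A request $(w,z,c)$ with the path
$w,u_1,\dots,u_k$ \emph{generates} the requests
\[
(u_1,a_1,c),\ \dots,\ (u_{k-1},a_{k-1},c),\ (u_k,z,c),
\]
where $a_i\in\Delta(u_i)$ is a predecessor of $u_{i+1}$ in $D$.

\emph{Step 3.} Let $u$ be a d-child of $w$. Consider the strict
dominators $c\ne\rho$ of $u$ such that $u$ reaches a marked d-child of
$c$ in $D$. All the relevant marks have already been set. Let $p(u)$ be
the lowest such $c$ in the dominator tree, or $\rho$ if there is none.
Thus $p(u)=w$ if $u$ is marked, which proves~(2). If $u$ is unmarked
and $c=p(u)\ne\rho$, we choose a path from $u$ to a marked d-child of
$c$. That d-child is not in $\Delta(u)$, so the path has an arc
$(a_u,b_u)$ leaving $\Delta(u)$. We create the request $(u,a_u,c)$.

\smallskip
\emph{The invariant.} Let $u$ be a d-child of $w$. If $u$ is not heavy,
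each of the three groups generates at most one request at $u$, and
Step~3 creates at most one more. This makes at most four. If $u$ is
heavy, the old requests generate at most four requests at $u$. Since
$u$ is marked, Step~3 creates none, and the third group generates only
$(u,u,w)$, which is not open. So the invariant is maintained.

Let $K_c$ consist of $c$ and all nodes $x$ for which some request
$(x,z,c)$ arises. The requests created at $x$ in Step~1 have $c=x$.
Hence the invariant implies~(4).

\smallskip
\emph{Condition (1).} Each $p(u)$ strictly dominates $u$, so $p$
defines a tree $S$ in which ancestors dominate their descendants. Let
$(a,u)$ be an arc and $c=p(u)$. We may assume $c\ne\rho$. Let $Y$ be
the set of nodes in $\Delta(c)$ that reach a marked d-child of $c$.
Since $u\in Y\setminus\{c\}$, we have $a\in Y$. For each
$x\in Y\setminus\{c\}$, the definition of $p$ gives
$p(x)\in\Delta(c)$. As $p(x)$ reaches $x$, we get $p(x)\in Y$.
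Therefore, iterating $p$ from $a$ leads to $c$.

\smallskip
\emph{Condition (3).} To each request $(x,z,c)$ we assign a path from
$x$ to $z$ inside $K_c$, by induction from the bottom of the dominator
tree. If $z=x$, the path is trivial. Otherwise we join the paths of the
generated requests by the arcs $(x,u_1)$ and $(a_i,u_{i+1})$ of Step~2.
Every child of $c$ in $S$ belongs to $K_c$. Every node of
$K_c\setminus\{c\}$ lies on the path of a request created in Step~1 or
Step~3, and this path starts at $c$ or at a child of $c$ in $S$. So it
remains to connect these children to $c$ inside $K_c$.

Marked children are connected to $c$ by the requests of Step~1. Let $u$
be unmarked with $p(u)=c$. Extend the path of $(u,a_u,c)$ by the arc
$(a_u,b_u)$. Since $b_u\notin\Delta(u)$, the extended path has a first
node $u'$ that is not a descendant of $u$ in $S$. By~(1), $p(u')$ is an
ancestor of the preceding node. It is not a descendant of $u$, so it is
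an ancestor of $c$ and dominates $c$. On the other hand, $u'\ne c$ lies
on a path from $c$ through $u$ to a marked d-child of $c$. Thus
$u'\in\Delta(c)$, and the definition of $p$ gives
$p(u')\in\Delta(c)$. Consequently $p(u')=c$, and $u$ is connected to
$u'$ inside $K_c$. Since $u'$ comes after $u$ in a topological order of
$D$, repeating this argument leads to a marked child of $c$.
\end{proof}

\subsection{Certificates}

For a hypergraph $\HH=(V,E)$ we define a digraph $G(\HH)$. Its nodes
are $\rho$ and six copies $x_0,\dots,x_5$ of each $x\in V\cup E$. We
identify $x_0$ with $x$, and we call these nodes and $\rho$
\emph{real}. There is an arc from $\rho$ to every other node. There are
arcs in both directions between distinct nodes $x_i$ and $y_j$ if
$x=y$, or if $y$ is a hyperarc and $x\in T(y)\cup\{h(y)\}$. The size of
$G(\HH)$ is linear in that of $\HH$.

\begin{definition}
A \emph{certificate} for $\HH$ consists of a derivation $D$ and a
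subtree $U$ of $G(\HH)$, directed away from its root $\rho$, whose real
nodes are the nodes of $D$. Writing $q(u)$ for the nearest real proper
ancestor of $u$ in $U$, we require:
\begin{enumerate}
\item[\textup{(C1)}] for every arc $(a,u)$ of $D$, $a$ is a descendant
of $q(u)$ in $U$; and
\item[\textup{(C2)}] every vertex reaches $t$ in the digraph $U^+$
obtained from $U$ by adding the arc $(e,h(e))$ for each hyperarc $e$ of
$D$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cert}
A hypergraph $(V,E)$ is trap-free if and only if it has a certificate.
In that case it has one in which $U$ has at most $18|V|+1$ nodes.
\end{proposition}
\begin{proof}
($\Leftarrow$) Suppose that $X$ is a trap. Let $\widehat X$ consist of
$X$ and the hyperarcs $e$ of $D$ with $T(e)\subseteq X$. We claim that
if $x\in\widehat X$, then every real descendant $u$ of $x$ in $U$
belongs to $\widehat X$. We use induction along a topological order of
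$D$. Let $u\ne x$. Then $q(u)$ is a descendant of $x$. By (C1), so are
all predecessors of $u$ in $D$, and by induction they belong to
$\widehat X$. If $u$ is a hyperarc, this says that $T(u)\subseteq X$.
If $u$ is a vertex, it is the head of a hyperarc with tail in $X$, and
so $u\in X$. This proves the claim.

An arc $(e,h(e))$ with $e\in\widehat X$ also ends in $X$. Hence no path
in $U^+$ from a vertex of $X$ can reach $t$, contrary to (C2).

($\Rightarrow$) Take $D$ and $\nu$ from Lemma~\ref{lem:search}. For
$w\ne\rho$, let $\lambda(w)$ be the least value of $\nu(h(e))$ over the
hyperarcs $e\in\Delta(w)$. Unless $w$ is itself a hyperarc attaining
this value, we prefer a d-child $u$ of $w$ with
$\lambda(u)=\lambda(w)$. Now apply Lemma~\ref{lem:tree}. Following
preferred d-children from a vertex $v$, we find a hyperarc $e$ that is
a descendant of $v$ in $S$ and satisfies
$\nu(h(e))=\lambda(v)<\nu(v)$.

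By Condition~(4), we can give each pair $(x,w)$ with
$x\in K_w\setminus\{w\}$ its own copy $x^w\in\{x_1,\dots,x_5\}$. Put
$w^w=w$. For each $w\ne\rho$, take a spanning tree of the undirected
graph that $D$ induces on $K_w$, direct it away from $w$, and place it
on the nodes $x^w$. For each node $u\ne\rho$ of $D$, add the arc
$(u^{p(u)},u)$, or $(\rho,u)$ if $p(u)=\rho$. The result is a subtree
$U$ of $G(\HH)$ with $q=p$ on the real nodes. So (C1) follows from
Condition~(1). In $U^+$, every vertex reaches $t$ or a vertex with a
smaller number, which gives (C2). Finally, apart from $\rho$, the tree
$U$ uses only copies of the at most $3|V|$ other nodes of $D$.
\end{proof}

\section{Translation into \textsc{Sat}}

We first express certificates in \textsc{Sat} modulo acyclicity
\citep{GJR14}. An \emph{acyclicity system} consists of a CNF formula
and a digraph, possibly with parallel arcs, in which each arc $\alpha$
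carries a variable $g_\alpha$. We call the nodes of this digraph
\emph{points}. An arc is \emph{enabled} if its variable is true. A
\emph{solution} is a model of the formula in which the enabled arcs
contain no cycle. The size of the system is the size of the formula
plus the number of points and arcs. We freely enable an arc by a
condition on a constant number of variables, since clauses can define
$g_\alpha$ accordingly.

\begin{proposition}\label{prop:acyc}
For every hybrid program $P$ there is an acyclicity system of size
$O(m)$ whose solutions, restricted to $\at(P)$, are exactly the answer
sets of $P$. Moreover, its arcs can be divided into \emph{weak} and
\emph{strict} ones so that the weak arcs contain no cycle, and each
answer set extends to a solution in which only $O(n)$ points are
incident with enabled strict arcs.
\end{proposition}
\begin{proof}
Take the template from Proposition~\ref{prop:template}. We extend
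$\varphi$ to a system stating that $\HH_\sigma$ has a certificate. Note
that $G(\HH_\sigma)$ is the subgraph of $G(\HH)$ induced by $\rho$ and
the copies of active elements.

We introduce a variable for each node and each arc of $G(\HH)$ to
describe $U$, and one for each possible arc of $D$. Further variables
describe a set $R$ of arcs of $U^+$. Clauses express the following.
\begin{enumerate}
\item $U$ is a subgraph of $G(\HH_\sigma)$ that contains $\rho$ and all
active vertices. Each of its nodes other than $\rho$ has exactly one
entering arc.
\item $D$ is a digraph on the real nodes of $U$ whose predecessors are
as Definition~\ref{def:der} prescribes for $\HH_\sigma$.
\item $R$ consists of arcs of $U^+$. An arc of $R$ leaves each active
vertex, and also each node other than $t$ that is entered by an arc of
$R$.
\end{enumerate}
These clauses have total size $O(m)$, if ``exactly one'' is expressed
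with prefix disjunctions. On three disjoint sets of points we require
$U$, $D$ and $R$ to be acyclic. Then $U$ is a tree and $D$ is a
derivation. If $R$ exists, following its arcs proves (C2). Conversely,
if (C2) holds, we may take for $R$ the arcs on shortest paths to $t$.

It remains to express (C1). We use a fourth set of points and an Euler
tour of $U$ \citep{TV85}. Let $x$ be a node of $G(\HH)$, with
out-neighbours $y_1,\dots,y_k$ in a fixed order; note that $k\ge2$. We
introduce points $x[0],\dots,x[k]$, $\lo(x)$ and $\hi(x)$, and we write
$\pin(x)=x[0]$ and $\pout(x)=x[k]$. For $x$ in $U$ and $1\le i\le k$ we
enable
\begin{align*}
&x[i-1]\to x[i] &&\text{if $(x,y_i)\notin U$;}\\
&x[i-1]\to\pin(y_i),\quad \pout(y_i)\to x[i] &&\text{if $(x,y_i)\in U$;}\\
&\pin(x)\to\lo(y_i),\quad \hi(y_i)\to\pout(x) &&\text{if $(x,y_i)\in U$ and $x$ is real;}\\
&\lo(x)\to\lo(y_i),\quad \hi(y_i)\to\hi(x) &&\text{if $(x,y_i)\in U$ and $x$ is not real.}
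\end{align*}
For each arc $(a,u)$ of $D$ we also enable $\lo(u)\to a[1]$ and
$a[1]\to\hi(u)$. Altogether there are $O(m)$ points and possible arcs.

The arcs in the first two lines form a single path, the \emph{tour},
through all points $x[i]$ with $x$ in $U$. On the tour, $a[1]$ lies
strictly between $\pin(w)$ and $\pout(w)$ if and only if $a$ is a
descendant of $w$. The enabled arcs among the $\lo$- and $\hi$-points
contain no cycle. Consider the paths that leave the tour, pass through
such points, and return to it. For each arc $(a,u)$ of $D$ there is one
from $\pin(q(u))$ to $a[1]$ and one from $a[1]$ to $\pout(q(u))$, and
there are no others. The enabled arcs are acyclic exactly if all these
paths lead forward along the tour, that is, exactly if (C1) holds.

The first assertion now follows from Propositions~\ref{prop:template}
and~\ref{prop:cert}. For the second, let the arcs $x[i-1]\to x[i]$ be
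weak and all others strict. Each node and each arc of $U$ accounts for
a constant number of endpoints of enabled strict arcs, and so does $t$.
By Proposition~\ref{prop:cert}, we can choose $U$ with $O(n)$ nodes.
\end{proof}

To obtain a formula we use binary level numbers, as in \citet{J04}.

\begin{theorem}\label{thm:sat}
Every hybrid program, and in particular every dual-normal program, is
encoded by a CNF formula of size $O(m\log n)$.
\end{theorem}
\begin{proof}
Give each point of the system in Proposition~\ref{prop:acyc} a level of
$\lceil\log_2n\rceil+O(1)$ bits. Require that levels increase along
enabled strict arcs and do not decrease along enabled weak arcs. Each
comparison takes clauses of total size $O(\log n)$. Every cycle
contains a strict arc, so each model of the resulting formula is a
solution of the system. Conversely, extend an answer set to a solution
as in the second assertion of Proposition~\ref{prop:acyc}. Let the
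level of a point be the largest number of strict arcs on a path of
enabled arcs ending there. These levels are $O(n)$ and satisfy all
comparisons.
\end{proof}

\section{Translation into Normal Programs}

Normal programs can test acyclicity without level numbers (cf.\
\citealp{BGJKS16}). For a CNF formula $\psi$, let $P_\psi$ consist of
the rules $z\la\neg\bar z$ and $\bar z\la\neg z$ for each variable $z$,
where $\bar z$ is fresh, and of one constraint for each clause, which
forbids its falsification. Given an acyclicity system with formula
$\psi$, we treat its points and arcs as fresh atoms and add to $P_\psi$
the rules
\begin{equation}\label{eq:acyc}
\begin{aligned}
&\alpha\la\neg g_\alpha;\quad \alpha\la x
  &&\text{for each arc $\alpha$, where $x$ is its start;}\\
&y\la\alpha_1,\dots,\alpha_k;\quad \bot\la\neg y
  &&\text{for each point $y$ with entering arcs $\alpha_1,\dots,\alpha_k$.}
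\end{aligned}
\end{equation}

\begin{theorem}\label{thm:normal}
Every hybrid program, and in particular every dual-normal program, is
encoded by a normal program of size $O(m)$.
\end{theorem}
\begin{proof}
The program just described is normal, and its size is linear in that of
the system. Once a model of $\psi$ is fixed, the proper rules
in~\eqref{eq:acyc} derive a point as soon as all its predecessors along
enabled arcs have been derived. Thus all points are derived if and only
if the enabled arcs are acyclic. So the answer sets correspond
one-to-one to the solutions of the system, and we can apply
Proposition~\ref{prop:acyc}.
\end{proof}

The opposite direction needs no certificates, because a dual-normal
program can test trap-freeness directly. For normal components, the
construction amounts to the saturation technique of \citet{EG95}, with
$s_C$ as the saturating atom.

\begin{theorem}\label{thm:dual}
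Every hybrid program, and in particular every normal program, is
encoded one-to-one by a dual-normal program of size $O(m)$.
\end{theorem}
\begin{proof}
Take the template from Proposition~\ref{prop:template}. Introduce a
fresh atom $v'$ for each $v\in V$, and write $X'=\{v'\mid v\in X\}$.
Let $Q$ consist of $P_\varphi$ and the rules
\begin{align*}
&\bot\la g_v,\neg v';\quad \bot\la v',\neg g_v &&\text{for $v\in V$;}\\
&T(e)'\la h(e)',\neg\bar g_e &&\text{for $e\in E$, omitting $h(e)'$ if $h(e)=t$.}
\end{align*}
Then $Q$ is dual-normal and has size $O(m)$. An answer set contains
exactly one of $z$ and $\bar z$ for each $z\in Z$. By the constraints,
it is the set $I_\sigma$ that represents some model $\sigma$ of
$\varphi$ and contains $v'$ precisely for the active vertices $v$.

Each such set $I_\sigma$ is a model of $Q$, since active hyperarcs have
active tail vertices. In the reduct, the atoms representing $\sigma$
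are facts, and the constraints hold in all subsets of $I_\sigma$. For a
nonempty set $X$ of active vertices, $I_\sigma\setminus X'$ satisfies
the remaining rules of the reduct if and only if $X$ is a trap of
$\HH_\sigma$. Hence $I_\sigma$ is an answer set exactly if $\sigma$ is
a solution of the template.
\end{proof}

Theorems~\ref{thm:normal} and~\ref{thm:dual} are optimal up to a
constant factor, as an encoding of a program consisting of facts must
mention each of them. Since encodings compose, we also obtain the
following.

\begin{corollary}\label{cor:same}
Let $f_N(m)$ and $f_D(m)$ be the least sizes of CNF formulas that
suffice to encode every normal, respectively dual-normal, program of
size at most $m$. There is a constant $c$ such that
$f_D(m)\le f_N(cm)$ and $f_N(m)\le f_D(cm)$.
\end{corollary}

\paragraph{One-to-one Correspondence}
An answer set may have many certificates, so the encoding of
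Theorem~\ref{thm:normal} need not be one-to-one. We close this section
with a different construction that is one-to-one and costs a
logarithmic factor. It merges trees in rounds, in the manner of
Bor\r{u}vka's spanning tree algorithm.

The program will be a sequence of modules, in which no head atom of a
module occurs in an earlier one. By the splitting set theorem
\citep{LT94}, the answer sets of such a program are obtained by
evaluating the modules in order, each with the earlier atoms as input.
Boolean circuits and least fixpoints of Horn rules give modules of
linear size with exactly one answer set for each input.

Fix the template from Proposition~\ref{prop:template} and a linear
order on $V\cup E\cup\{t\}$. Let $J$ be the undirected graph on this
set that joins each hyperarc $e$ to the members of $T(e)\cup\{h(e)\}$.
By a \emph{forest} we mean a rooted spanning forest $F$ of $J$,
represented by atoms that say which neighbour of a node is its parent.
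We write $F(x)$ for the root of the tree containing $x$.

\begin{lemma}\label{lem:compare}
For every list $L$ of pairs of nodes of $J$ there is a normal module of
size $O(m+|L|)$ with the following property. Given two forests $F$ and
$F'$ as input, it has exactly one answer set, and this answer set tells
for each $(a,b)\in L$ whether $F(a)\le F'(b)$.
\end{lemma}
\begin{proof}
We describe an acyclicity system. Take points $x^-$ and $x^+$ for each
node $x$. Arrange them on a path that is always enabled, following the
order of the nodes, with $x^-$ immediately before $x^+$. Add points
$\alpha(x)$ and $\beta(x)$. If $x$ is a root of $F$, enable
$x^-\to\alpha(x)$ and $\beta(x)\to x^-$. If $y$ is the parent of $x$ in
$F$, enable $\alpha(y)\to\alpha(x)$ and $\beta(x)\to\beta(y)$. Do the
same for $F'$, with new points $\alpha'(x),\beta'(x)$ and with $x^+$ in
place of $x^-$.

For each $(a,b)\in L$ we guess one bit. If it is true, we enable
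$\alpha(a)\to\beta'(b)$, which creates a route from $F(a)^-$ to
$F'(b)^+$. If it is false, we enable $\alpha'(b)\to\beta(a)$, which
creates a route from $F'(b)^+$ to $F(a)^-$. There is no cycle exactly
if all these routes lead forward along the path. This is the case
exactly if each bit is the truth value of $F(a)\le F'(b)$. We convert
the system by~\eqref{eq:acyc}, omitting the guessing rules for the
input atoms.
\end{proof}

\begin{theorem}\label{thm:bij}
Every hybrid program is encoded one-to-one by a normal program of size
$O(m\log n)$.
\end{theorem}
\begin{proof}
The first module is $P_\varphi$, which selects a model $\sigma$ of
$\varphi$. From now on, tails and traps refer to $\HH_\sigma$. We
maintain a forest $F$, and we call a root a \emph{seed} if it is an
active vertex. Initially, the parent of each active hyperarc is the
least vertex of its tail, and all other nodes are roots. Edges may be
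reversed later, but they are never removed. The invariant is that $t$
is a root and that, for every active vertex $v$, the root $F(v)$ is a
seed or $t$ and belongs to every trap that contains $v$. A round
consists of the following steps.
\begin{enumerate}
\item Using Lemma~\ref{lem:compare}, compare $F(x)$ and $F(y)$ for all
edges $\{x,y\}$ of $J$. Call an active hyperarc $e$ \emph{local} if its
tail lies in the tree of $e$.

\item Compute the least set $Y$ that contains the seeds, and that
contains $h(e)$ whenever $e$ is local, its tail lies in $Y$, and $h(e)$
is in the tree of $e$. An \emph{exit} is a local hyperarc whose tail
lies in $Y$ and whose head is in another tree.

\item Call an exit $e$ \emph{falling} if $F(h(e))<F(e)$, and
\emph{rising} otherwise. By propagation along the edges of $F$, find
the trees that contain an exit of each kind. Count them with a circuit
of linear size. The \emph{candidates} are the falling exits if these
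occur in at least as many trees as the rising ones. Otherwise they are
the rising exits.

\item Guess an orientation $F'$ of the edges of $F$ in which each node
has at most one parent. This amounts to choosing a root in each tree.
Require that trees without candidates keep their roots, that all other
trees are rooted at candidates, and that $F'(e)\le e$ for every
candidate $e$. The last test uses Lemma~\ref{lem:compare}, with the
edgeless forest as the second input. Exactly one guess survives: each
tree with candidates is rooted at its least candidate.

\item Obtain the new forest from $F'$ by making $h(e)$ the parent of
each candidate $e$ that is a root.
\end{enumerate}
Each round has size $O(m)$ and exactly one outcome. The new edges
either all lead to trees with smaller old roots, or all lead to trees
with larger ones. So Step~5 yields a forest, whose roots are those of
the old trees without candidates.

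The set $Y$ does not meet the tree of $t$, so that tree has no exit and
$t$ remains a root. For a seed $s$, let $Y_s$ be the part of $Y$ in its
tree. By induction on the construction of $Y$, a trap containing $s$
contains $Y_s$. It therefore contains $h(e)$, and hence the old root
$F(h(e))$, for every exit $e$ in the tree of $s$. Applying this along
the new edges shows that the invariant is preserved.

We perform $\lfloor\log_2|V|\rfloor+1$ rounds and then forbid seeds by
constraints. If no seed remains, the invariant shows that every trap
contains $t$, so there is no trap. Conversely, let $\HH_\sigma$ be
trap-free. An active hyperarc always lies in the same tree as the least
vertex of its tail. Thus every active hyperarc with tail in $Y_s$ is
local. As $Y_s$ is not a trap, the tree of each seed $s$ has an exit.
Hence each round removes at least half of the seeds, and none remains
at the end. The answer sets therefore correspond one-to-one to the
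solutions of the template, and Proposition~\ref{prop:template}
completes the proof.
\end{proof}

\citet{J04} encodes a normal program with $n'$ atoms and size $m'$
one-to-one by a CNF formula of size $O(m'\log n')$. Together with
Theorem~\ref{thm:bij}, this gives one-to-one CNF encodings of size
$O(m\log n\log m)$ for all hybrid programs.

\section{Conclusions}

We showed that dual-normal and normal programs are equally succinct, up
to a constant factor, when auxiliary atoms are allowed. The same holds
for programs that mix the two restrictions across components. In
particular, dual-normal programs have translations into \textsc{Sat} of
the same size $O(m\log n)$ as the level numbering translation of normal
programs.

Several questions remain open. We do not know whether a translation
from dual-normal to normal programs can be linear and one-to-one at the
same time. Nor do we know whether the logarithmic factor in
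Theorem~\ref{thm:sat} is necessary. By Corollary~\ref{cor:same}, CNF
encodings of linear size exist for dual-normal programs if and only if
they exist for normal ones. Finally, the six copies in $G(\HH)$ make
our constants large. Reducing them would be the first step towards an
implementation.

\end{document}
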